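\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\EV}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\bar{D}}

\title{The Semi-Inducibility of Alternating Cycles and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum density of cycles and paths that alternate between the edges and the non-edges of a large graph. We prove that a graph of edge density $p$ contains alternating cycles of length $4k+2$ with density at most $(p(1-p))^{2k+1}+o(1)$, and that for $0<p<1$ only quasirandom graphs attain this bound. Maximizing over $p$ solves a problem of Basit, Granet, Horsley, K\"undgen and Staden, whose first case was settled by Chen and Noel. We also determine the maximum density of every alternating path at every edge density. The proof for cycles uses a spectral argument in which one certificate serves for all lengths. No computer is needed.
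\end{abstract}

\section{Introduction}
Let $H$ be a graph whose edges are colored red and blue. For a graph $G$, let $t(H;G)$ be the probability that a uniformly random map $V(H)\to V(G)$ sends every red edge to an edge of $G$ and no blue edge to an edge of $G$. For $p\in[0,1]$ we define
\[ i(H,p)=\sup\ \limsup_{n\to\infty} t(H;G_n), \]
where the supremum is over all sequences of graphs whose orders tend to infinity and whose edge densities tend to $p$. The \textit{semi-inducibility} of $H$ is $i(H)=\sup_p i(H,p)$. When $H$ is a colored complete graph this is, up to normalization, the inducibility of Pippenger and Golumbic \cite{PG75}. We write $q=1-p$ throughout. Let $A_{2m}$ be the cycle of length $2m$ whose edges alternate in color. For $|a-b|\le 1$, let $P_{a,b}$ be the alternating path with $a$ red and $b$ blue edges.

Semi-inducibility was introduced by Basit, Granet, Horsley, K\"undgen and Staden \cite{BGHKS}. They determined it for alternating paths of even length, and for alternating cycles of length divisible by four, where a balanced complete bipartite graph is optimal. That graph has no alternating cycle of length $4k+2$, and they posed the problem of finding $i(A_{4k+2})$. Chen and Noel \cite{CN} used flag algebras to show that $i(A_6)=1/64$, the value given by a uniformly random graph. To our knowledge all longer cycles of this kind have remained open. The semi-inducibility of alternating paths of odd length was found by Chen, Clemen and Noel \cite{CCN}. Less is known about the function $i(H,p)$. Balogh, Lidick\'y, Mubayi, Pfender and Volec \cite{BLMPV} obtained sharp results for several graphs on four and five vertices, and further four-vertex graphs are treated in \cite{Deng,DH}.

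We prove that for every $p\in[0,1]$, every odd $m\ge 3$ and every alternating path,
\[ i(A_{2m},p)=(pq)^m \qquad\text{and}\qquad i(P_{a,b},p)=p^aq^b. \]
In particular $i(A_{4k+2})=2^{-(4k+2)}$ for all $k\ge1$, which solves the problem from \cite{BGHKS}. Maximizing the second formula over $p$ recovers the asymptotic results on paths in \cite{BGHKS,CCN}. For the cycles we also show that, at each density $0<p<1$, every extremal sequence is quasirandom. This cannot happen for induced copies of a single graph on at least three vertices, by a theorem of Jain, Michelen and Wei \cite{JMW}.

One step of our proof for cycles resembles the semi-definite method of Razborov \cite{Raz07}, in the form used by Hirst \cite{Hirst} to find the inducibility of the paw and of $K_{1,1,2}$. There an upper bound is certified by averaging squares of densities of partially labeled graphs, or flags, and the squares are chosen to vanish on the conjectured extremal graphon. The flags grow with $H$, so each graph needs a new computation. We work with the normalized limit of the rooted alternating paths, which is a Perron eigenvector, and find a certificate in terms of this one function. The certificate bounds the largest eigenvalue of the operator that counts alternating walks. Its slack then controls how far the other eigenvalues are from the negative real axis.

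Separating the Perron eigenvalue from the others, and bounding their real parts through the symmetric part of the operator, are ideas from the work on cycles in tournaments by Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} and by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV}. For paths we use entropy in place of squares. The set-up there is that of Sah, Sawhney and Zhao \cite{SSZ} and of \cite{CCN}, to which we add an inequality that treats a red and a blue edge together.

The next section fixes notation and recalls the facts we need about graphons and matrices. Section~\ref{sec:method} gives the certificate and its consequences for the spectrum. The two theorems are proved in Section~\ref{sec:results}.

\section{Preliminaries}
\subsection{Graphons}\label{sec:graphons}
A \textit{graphon} is a symmetric measurable function $w:[0,1]^2\to[0,1]$. Its degree function is $d(\xi)=\int w(\eta,\xi)\,\mathrm{d}\eta$, and its edge density is $p=\int d$. It is \textit{regular} if $d=p$ almost everywhere. With independent uniform variables $\xi_v\in[0,1]$, we put
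\[ t(H;w)=\EV\Bigg[\prod_{uv\text{ red}}w(\xi_u,\xi_v)\prod_{uv\text{ blue}}\big(1-w(\xi_u,\xi_v)\big)\Bigg]. \]
By Lov\'asz and Szegedy \cite{LS06}, every sequence of graphs of growing order has a subsequence along which all subgraph densities converge to those of a graphon, and every graphon arises in this way. Hence $i(H,p)$ is the maximum of $t(H;w)$ over graphons of edge density $p$. A sequence of graphs is \textit{quasirandom} if it converges to a constant graphon.

The quantities $t(H;w)$, $p$ and $\Var(d)=\int(d-p)^2$ are continuous in $w$ with respect to the $L^1$ norm. Every graphon is an $L^1$ limit of step graphons with steps of equal length and values in $(0,1)$. So a non-strict inequality between continuous functions of these quantities need only be proved for finite matrices with entries in $(0,1)$.

\subsection{Operators}\label{sec:operators}
We give $[n]$ the uniform probability measure. Thus $\EV f$ is the average of a function $f$ on $[n]$, and $\langle f,g\rangle=\EV[f\bar g]$. An $n\times n$ matrix $K$ acts by $(Kf)(i)=\EV_j K(i,j)f(j)$. Products, adjoints, eigenvalues and traces always refer to these operators.

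Let $W$ be an $n\times n$ matrix with entries in $(0,1)$, not necessarily symmetric. Define
\[ B(i,j)=1-W(i,j),\qquad M=WB^*,\qquad d=W^*\one,\qquad p=\EV d. \]
Let $\theta_1,\ldots,\theta_n$ be the eigenvalues of $M$, listed with algebraic multiplicity. If $W$ is symmetric and $w$ is the corresponding step graphon, then
\begin{equation}\label{eq:trace}
t(A_{2m};w)=\Tr M^m=\sum_{k=1}^n\theta_k^m.
\end{equation}

We use two standard results, both of which can be found in \cite{HJ}. \textit{Perron's theorem} says that a matrix with positive entries has a positive eigenvector, whose eigenvalue is the spectral radius. \textit{Schur's theorem} says that every operator on a finite-dimensional complex inner product space is triangular in some orthonormal basis $(e_k)$. The eigenvalues of such an operator $K$ are then the numbers $\langle Ke_k,e_k\rangle$. For an $n\times n$ matrix $K$ it follows that the sum of their squared moduli is at most $\EV_{i,j}|K(i,j)|^2$.

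\subsection{Odd Powers}
For a complex number $\mu$, we write $\sqrt{\mu}$ for a square root with non-negative real part. The number $\re\sqrt\mu$ vanishes exactly when $\mu$ is real and non-positive.

\begin{lem}\label{lem:odd}
If $m$ is an odd positive integer, then $\re(\mu^m)\le m^2|\mu|^{m-1}(\re\sqrt\mu)^2$.
\end{lem}
\begin{proof}
Let $\gamma$ be an argument of $\sqrt\mu$. Since $m$ is odd, the inequality $|\sin m\beta|\le m|\sin\beta|$ with $\beta=\pi/2-\gamma$ gives $|\cos m\gamma|\le m|\cos\gamma|$. Therefore
\[ \re(\mu^m)=|\mu|^m\cos 2m\gamma\le|\mu|^m\cos^2m\gamma\le m^2|\mu|^m\cos^2\gamma. \qedhere \]
\end{proof}

\section{A Certificate for Long Cycles}\label{sec:method}
In this section $W$ is as in Section~\ref{sec:operators}, and we assume that $p\le 1/2$.

\subsection{The Limiting Flag}
The function $M^k\one$ is the density of an alternating path of length $2k$ with one end labeled. After normalization these flags converge to the Perron eigenvector of $M$, and we work with that vector directly. Let $\theta=\theta_1>0$ be the spectral radius of $M$, and let $x>0$ satisfy $Mx=\theta x$ and $\EV x=1$. Put
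\[ z=W^*x,\qquad y=B^*x=1-z. \]
Then $0<y,z<1$ and $Wy=\theta x$. Averaging the last equation gives
\begin{equation}\label{eq:theta}
\theta=\EV[dy]\le p.
\end{equation}
Also $\theta x=Wy\le1$, and applying $W^*$ gives the pointwise bound
\begin{equation}\label{eq:zd}
\theta z\le d.
\end{equation}

We need one semi-definiteness constraint. At each $j\in[n]$ we have
\[ \begin{pmatrix} z & d\\ d & W^*(1/x)\end{pmatrix}\succeq0, \]
because this is the Gram matrix of $\sqrt x$ and $1/\sqrt x$ with respect to the weight $W(\cdot,j)$. Thus $W^*(1/x)\ge d^2/z$. Multiplying by $y$ and averaging, we obtain
\begin{equation}\label{eq:psd}
\EV\left[\frac{d^2y}{z}\right]\le\langle y,W^*(1/x)\rangle=\langle Wy,1/x\rangle=\theta.
\end{equation}

\subsection{Extracting an Upper Bound}
For a constant matrix we have $d=z=p$. Like those in \cite{Hirst}, our certificate is made of functions that vanish on the conjectured extremal example, here $d-p$ and $z-p$.

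\begin{lem}\label{lem:cert}
We have
\[ \theta\,\EV(z-p)^2\le q(pq-\theta)\qquad\text{and}\qquad \frac p4\Var(d)\le q(pq-\theta). \]
In particular $\theta\le pq$.
\end{lem}
\begin{proof}
Define a function on $[n]$ by
\[ \Phi=qp^2+q(q-p)d-dy+\frac{p\,d^2y}{z}. \]
By (\ref{eq:theta}) and (\ref{eq:psd}),
\[ \EV\Phi\le pq^2-\theta+p\theta=q(pq-\theta). \]
Put $u=d-p$ and $v=z-p$, so that $y+v=q$ and $|u|\le q$. It suffices to show that $\Phi\ge\theta v^2$ and $\Phi\ge pu^2/4$ at every point. Expanding gives the two identities
\begin{align}
\Phi&=\frac{dv^2+pyu^2-puv}{z},\label{eq:id1}\\
\Phi&=pv^2+(q-p)uv+\frac{py}{z}(u-v)^2.\label{eq:id2}
\end{align}

Suppose that $uv\le0$. Then all three terms in (\ref{eq:id1}) are non-negative. The first gives $\Phi\ge\theta v^2$, by (\ref{eq:zd}). The other two give
\[ \Phi\ge p\big(yu^2+|u||v|\big)\ge pu^2(y+|v|)\ge pqu^2\ge pu^2/4. \]

Suppose that $uv>0$. Then all three terms in (\ref{eq:id2}) are non-negative, so $\Phi\ge pv^2\ge\theta v^2$ by (\ref{eq:theta}). If $v\ge q/2$, then also $\Phi\ge pv^2\ge pu^2/4$. Otherwise $y>q/2\ge1/4$. Since $1+z/y=1/y$, the Cauchy--Schwarz inequality then gives
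\[ \Phi\ge p\left(v^2+\frac yz(u-v)^2\right)\ge pyu^2\ge pu^2/4. \qedhere \]
\end{proof}

\subsection{The Remaining Eigenvalues}
We normalize the spectrum by setting
\[ \mu_k=\frac{\theta_k}{pq},\qquad \delta=1-\mu_1,\qquad r=\frac pq\le1. \]
Then $|\mu_k|\le\mu_1\le1$ for all $k$, and Lemma~\ref{lem:cert} implies
\begin{equation}\label{eq:slack}
\EV(z-p)^2\le\frac{q\delta}{\mu_1},\qquad \Var(d)\le4\delta.
\end{equation}
The next two lemmas bound the quantities
\[ S=\sum_{k\ge2}|\mu_k|^2\qquad\text{and}\qquad T=\sum_{k\ge2}\re\sqrt{\mu_k}. \]

\begin{lem}\label{lem:S}
We have $\sum_{k\ge1}|\mu_k|^2\le\mu_1/q$. Consequently $S\le\mu_1(r+\delta)\le1$.
\end{lem}
\begin{proof}
The matrix with entries $M(i,j)\sqrt{x(j)/x(i)}$ is similar to $M$. Since $0\le M(i,j)\le(W\one)(i)$, Schur's theorem gives
\[ \sum_k|\theta_k|^2\le\EV_{i,j}\left[M(i,j)^2\frac{x(j)}{x(i)}\right]\le\EV\left[(W\one)\frac{Mx}{x}\right]=p\theta. \]
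Dividing by $(pq)^2$ proves the first claim. As $1/q=1+r$, we get $S\le\mu_1(r+\delta)\le(1-\delta)(1+\delta)\le1$.
\end{proof}

\begin{lem}\label{lem:T}
We have
\[ T^2\le\frac{(1-4\theta)\,\delta}{4pq^2\mu_1}. \]
\end{lem}
\begin{proof}
Define an operator on $\mathbb{C}^n\oplus\mathbb{C}^n$ by $N(f,g)=(Wg,B^*f)$. Its characteristic polynomial is $\det(\lambda^2I-M)$, so its eigenvalues are $\pm\sqrt{\theta_k}$ for $1\le k\le n$. The plane spanned by $(x,0)$ and $(0,y)$ is invariant under $N$, with eigenvalues $\pm\sqrt\theta$. Hence the compression of $N$ to the orthogonal complement $x^\perp\oplus y^\perp$ has eigenvalues $\pm\sqrt{\theta_k}$ for $k\ge2$. By Schur's theorem these are the numbers $\langle Ne_\ell,e_\ell\rangle$ for some orthonormal basis $e_\ell=(f_\ell,g_\ell)$ of the complement.

Let $\alpha$ and $\beta$ be the orthogonal projections of $\one$ onto $x^\perp$ and $y^\perp$ respectively. All entries of $W+B$ equal $1$, so
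\[ |\re\langle Ne_\ell,e_\ell\rangle|=|\re\langle(W+B)g_\ell,f_\ell\rangle|\le|\EV f_\ell|\,|\EV g_\ell|=|\langle e_\ell,(\alpha,0)\rangle|\,|\langle e_\ell,(0,\beta)\rangle|. \]
We sum over $\ell$ and apply the Cauchy--Schwarz inequality and Parseval's identity to get
\begin{equation}\label{eq:ab}
2\sqrt{pq}\;T\le\|\alpha\|\,\|\beta\|.
\end{equation}

It remains to bound the two norms. We have $\theta\,\EV[x^2]=\langle x,Wy\rangle=\EV[zy]\le1/4$, and so
\[ \|\alpha\|^2=1-\frac1{\EV[x^2]}\le1-4\theta. \]
The norm of $\beta$ is the distance from $\one$ to the line through $y$. By (\ref{eq:slack}),
\[ \|\beta\|^2\le\|\one-y/q\|^2=\frac{\EV(z-p)^2}{q^2}\le\frac{\delta}{q\mu_1}. \]
Substituting both bounds into (\ref{eq:ab}) proves the lemma.
\end{proof}

\section{Results}\label{sec:results}
\subsection{A Proof for Alternating Cycles}
\begin{thm}\label{thm:cycles}
Let $m\ge3$ be odd. For every $p\in[0,1]$ we have
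\[ i(A_{2m},p)=(pq)^m, \]
and hence $i(A_{2m})=4^{-m}$. Every graphon of edge density $p$ with $t(A_{2m};w)=(pq)^m$ is equal to $p$ almost everywhere.
\end{thm}
\begin{proof}
The constant graphon gives the lower bound. For the upper bound we show that every matrix $W$ as in Section~\ref{sec:operators} satisfies
\begin{equation}\label{eq:main}
\Tr M^m\le(pq)^m\left(1-\frac{pq}{36}\Var(d)\right).
\end{equation}
Exchanging $W$ and $B$ replaces $M$ by $M^*$ and preserves $pq$ and $\Var(d)$, so we may assume that $p\le1/2$. By (\ref{eq:slack}) it is enough to prove
\begin{equation}\label{eq:goal}
\sum_{k\ge1}\re(\mu_k^m)\le1-\frac{p\delta}{9}.
\end{equation}
Put $\sigma=\mu_1^{(m-1)/2}$.

\medskip\noindent\textit{Case 1: $\sigma\le1-2p/3$.} By Lemma~\ref{lem:S} and $p^2\le p/2$,
\[ \sum_{k\ge1}|\mu_k|^m\le\mu_1^{m-2}\cdot\frac{\mu_1}{q}=\frac{\sigma^2}{q}\le\frac{q-p/9}{q}\le1-\frac p9. \]
This implies (\ref{eq:goal}).

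\medskip\noindent\textit{Case 2: $\sigma>1-2p/3$.} Since $\mu_1\ge\sigma$, we have $\delta<2p/3\le1/3$. Using $1-4\theta=(q-p)^2+4pq\delta$, we find
\[ \frac{r+\delta}{p}=\frac1q+\frac\delta p\le\frac83,\qquad \frac{1-4\theta}{q^2}=(1-r)^2+4r\delta\le(1-r)+\frac{4r}3\le\frac43. \]
Lemmas~\ref{lem:S} and~\ref{lem:T} therefore give
\begin{equation}\label{eq:ST}
ST^2\le\frac14\cdot\frac83\cdot\frac43\,\delta=\frac89\,\delta.
\end{equation}

We claim that for every $k\ge2$,
\begin{equation}\label{eq:each}
\re(\mu_k^m)\le\frac{3m}{4}\,ST\,\re\sqrt{\mu_k}.
\end{equation}
If $\mu_k$ is real and non-positive, this holds because $m$ is odd. If $\mu_k$ is positive, it follows from $\mu_k^{m-1}\le\mu_k^2\le S$ and $\sqrt{\mu_k}\le T$. If $\mu_k$ is not real, then its conjugate is another eigenvalue, so $|\mu_k|^2\le S/2$ and $\re\sqrt{\mu_k}\le T/2$. Lemma~\ref{lem:odd} and $S\le1$ then give
\[ \re(\mu_k^m)\le m^22^{-(m+1)/2}\,ST\,\re\sqrt{\mu_k}. \]
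As $m2^{-(m+1)/2}\le3/4$ for odd $m\ge3$, the claim follows.

Summing (\ref{eq:each}) and using (\ref{eq:ST}), we obtain
\begin{equation}\label{eq:rest}
\sum_{k\ge2}\re(\mu_k^m)\le\frac{2m}{3}\,\delta.
\end{equation}
We compare this with $1-\mu_1^m=\delta\sum_{j=0}^{m-1}\mu_1^j$. The middle term of the sum is $\sigma$. The terms with indices $j$ and $m-1-j$ add up to at least $2\sigma$, and for $j=0$ they add up to $2\sigma+(1-\sigma)^2$. The function $m\sigma+(1-\sigma)^2$ is increasing on $[0,1]$, and $\sigma>2/3$. Hence
\[ 1-\mu_1^m\ge\big(m\sigma+(1-\sigma)^2\big)\delta\ge\left(\frac{2m}{3}+\frac19\right)\delta. \]
Together with (\ref{eq:rest}) this proves (\ref{eq:goal}).

\medskip
By (\ref{eq:trace}) and the approximation in Section~\ref{sec:graphons}, the right side of (\ref{eq:main}) bounds $t(A_{2m};w)$ for every graphon $w$. This gives the upper bound.

Finally, suppose that $t(A_{2m};w)=(pq)^m$. We may assume that $0<p<1$, and then (\ref{eq:main}) shows that $w$ is regular. Let $J$ and $U$ be the integral operators with kernels $1$ and $w-p$. By regularity $JU=UJ=0$, so
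\begin{equation}\label{eq:regular}
t(A_{2m};w)=\Tr\big((pJ+U)(qJ-U)\big)^m=(pq)^m+(-1)^m\Tr U^{2m}.
\end{equation}
Thus $\Tr U^{2m}=0$. Since $U$ is self-adjoint, $U=0$.
\end{proof}

By passing to convergent subsequences, we see that any sequence of graphs of growing order with edge density tending to $p$ and $t(A_{2m};G_n)\to(pq)^m$ is quasirandom.

\begin{remark}
Inequality (\ref{eq:main}) was proved without assuming that $W$ is symmetric. It extends to matrices with entries in $[0,1]$ by continuity, and to rectangular matrices by repeating rows and columns. Take an orientation of $K_{n_1,n_2}$, and let $W$ record which edges point from the first part to the second. Then $(n_1n_2)^m\Tr M^m$ counts the closed directed walks of length $2m$ that start in the first part. So for odd $m\ge3$, a bipartite tournament has at most $(n_1n_2/4)^m/m$ directed cycles of length $2m$. A random orientation attains this asymptotically as $n_1,n_2\to\infty$.
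\end{remark}

\subsection{A Proof for Alternating Paths}
\begin{thm}\label{thm:paths}
For every alternating path $P_{a,b}$ and every $p\in[0,1]$ we have
\[ i(P_{a,b},p)=p^aq^b. \]
\end{thm}
\begin{proof}
Again the constant graphon gives the lower bound. For the upper bound it suffices to treat a symmetric matrix $W$ with entries in $(0,1)$. By exchanging the colors we may assume that $r=p/q\le1$. A single edge is trivial, so let $m=\min(a,b)\ge1$. The path $P=P_{a,b}$ contains a subpath
\[ u_0\,v_1\,u_1\,v_2\cdots v_m\,u_m \]
in which every $u_{k-1}v_k$ is red and every $v_ku_k$ is blue. If $a>b$ there is one more red edge, at $u_m$. If $b>a$ there is one more blue edge, at $u_0$.

Define positive functions of mean $1$ on $[n]$ by
\[ D=\frac dp,\qquad \Db=\frac{1-d}{q},\qquad \psi_\lambda=\lambda D+(1-\lambda)\Db\quad(0\le\lambda\le1). \]
Note that $\psi_p=1$. The inequality of arithmetic and geometric means gives
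\begin{equation}\label{eq:amgm}
D^\lambda\Db^{1-\lambda}\le\psi_\lambda,\qquad\text{and in particular}\qquad D^p\Db^q\le1.
\end{equation}

\medskip\noindent\textit{Entropy.} Let $W_e=W$ for a red edge $e$, and $W_e=B$ for a blue one. Choose a random map $\varphi:V(P)\to[n]$ with probability proportional to $\prod_eW_e(\varphi(e))$. We write $\mathbf{E}$ for expectation over $\varphi$. Let $\pi_v$ and $\pi_e$ be the densities of $\varphi(v)$ and $\varphi(e)$ with respect to the uniform measures on $[n]$ and $[n]^2$. For a positive function $f$ on $[n]$, put
\[ [f]_v=\mathbf{E}\log f(\varphi(v)),\qquad h(v)=-[\pi_v]_v,\qquad h(e)=\mathbf{E}\log\frac{W_e}{\pi_e}(\varphi(e)). \]
The values of $\varphi$ form a Markov chain along $P$. Its density is therefore $\prod_e\pi_e$ divided by the product of $\pi_v$ over the internal vertices. Taking logarithms and expectations,
\begin{equation}\label{eq:entropy}
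\log t(P;W)=\sum_eh(e)-\sum_{v\text{ internal}}h(v).
\end{equation}

We use Jensen's inequality in three ways. First,
\begin{equation}\label{eq:J1}
h(u)+[f]_u\le\log\EV f.
\end{equation}
Second, if $e$ is red and $u$ is an end of $e$, then $W\pi_u/(d\,\pi_e)$ has $\mathbf{E}$-mean $1$, where $\pi_u$ and $d$ are evaluated at $\varphi(u)$. The same holds for a blue edge with $B$ and $1-d$. Thus
\begin{equation}\label{eq:J2}
h(e)-h(u)\le\begin{cases}\log p+[D]_u&\text{if $e$ is red,}\\ \log q+[\Db]_u&\text{if $e$ is blue.}\end{cases}
\end{equation}
Third, let $e=uv$ be red, let $e'=u'v$ be blue, and let $\psi>0$ have mean $1$. Evaluating $\psi$ at $\varphi(u)$ in the first term and at $\varphi(u')$ in the second, we have
\begin{equation}\label{eq:J3}
p\,\mathbf{E}\log\frac{W\psi\,\pi_v}{p\,\pi_e}+q\,\mathbf{E}\log\frac{B\psi\,\pi_v}{q\,\pi_{e'}}\le\log\langle\psi,(W+B)\pi_v\rangle=0.
\end{equation}

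Define
\[ L(u,\lambda)=q\,h(u)+[D^q\psi_\lambda^{-p}]_u,\qquad R(u,\lambda)=p\,h(u)+[\Db^p\psi_\lambda^{-q}]_u. \]
Apply (\ref{eq:J3}) at $v_k$ with $\psi=\psi_{\lambda_k}$. Add $q$ times (\ref{eq:J2}) for the red edge and its end $u_{k-1}$, and $p$ times (\ref{eq:J2}) for the blue edge and its end $u_k$. The result is
\begin{equation}\label{eq:block}
h(u_{k-1}v_k)+h(v_ku_k)-h(v_k)\le\log(pq)+L(u_{k-1},\lambda_k)+R(u_k,\lambda_k).
\end{equation}

\medskip\noindent\textit{Choice of parameters.} Let $\lambda_m=1-pr$ if $a>b$, and $\lambda_m=p$ otherwise. For $1\le k<m$ let $\lambda_k=1-r\lambda_{k+1}$. The inequality $pq\le p^3+q^3$ is equivalent to
\begin{equation}\label{eq:interval}
r(1-pr)\le q.
\end{equation}
It follows that $\lambda\mapsto1-r\lambda$ maps the interval $[p,1-pr]$ into itself, so every $\lambda_k$ lies in this interval.

Substitute (\ref{eq:block}) into (\ref{eq:entropy}), and use (\ref{eq:J2}) for the extra edge if there is one. We obtain $a\log p+b\log q$ plus one term for each of $u_0,\ldots,u_m$. We show that none of these terms is positive.

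\medskip\noindent\textit{The vertices $u_k$ with $0<k<m$.} The term is
\[ R(u_k,\lambda_k)+L(u_k,\lambda_{k+1})-h(u_k)=\big[D^q\Db^p\,\psi_{\lambda_k}^{-q}\psi_{\lambda_{k+1}}^{-p}\big]_{u_k}. \]
It is at most $0$ by (\ref{eq:amgm}), because $q\lambda_k+p\lambda_{k+1}=q$.

\medskip\noindent\textit{The vertex $u_m$.} If $a\le b$, the term is $R(u_m,p)=p\big(h(u_m)+[\Db]_{u_m}\big)$, which is at most $0$ by (\ref{eq:J1}). If $a>b$, it is
\[ R(u_m,\lambda_m)+[D]_{u_m}=p\big(h(u_m)+[D]_{u_m}\big)+q\big[D\Db^r/\psi_{1-pr}\big]_{u_m}. \]
The first summand is at most $0$ by (\ref{eq:J1}). So is the second, since (\ref{eq:amgm}) gives
\[ D\Db^r=(D^p\Db^q)^r\,D^{1-pr}\Db^{pr}\le\psi_{1-pr}. \]

\medskip\noindent\textit{The vertex $u_0$.} Write $\lambda=\lambda_1$. If $a\ge b$, the term is $L(u_0,\lambda)$, which is at most $q\log\EV[D\psi_\lambda^{-r}]$ by (\ref{eq:J1}). Regard $\psi_\lambda$ as an affine function of $d$. Its slope is $\kappa=(\lambda-p)/(pq)\ge0$, and $\psi_\lambda\ge\kappa d$. The second derivative of $D\psi_\lambda^{-r}$ with respect to $d$ is
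\[ \frac{r\kappa}{p}\,\psi_\lambda^{-r-2}\big((r+1)\kappa d-2\psi_\lambda\big)\le0. \]
So this function is concave. It equals $1$ at $d=p$, and hence its mean is at most $1$.

If $b>a$, the term is $L(u_0,\lambda)+[\Db]_{u_0}$, which is at most $q\log\EV[D\Db^{1+r}\psi_\lambda^{-r}]$ by (\ref{eq:J1}). We have $0\le r\lambda\le q$ by (\ref{eq:interval}), so (\ref{eq:amgm}) gives
\[ D\Db^{1+r}\psi_\lambda^{-r}\le D^{1-r\lambda}\Db^{1+r\lambda}=(D^p\Db^q)\,D^{q-r\lambda}\Db^{p+r\lambda}\le\psi_{q-r\lambda}. \]
The right side has mean $1$. This completes the proof that $t(P;W)\le p^aq^b$.
\end{proof}

\section{Conclusion and Open Problems}
Together with \cite{BGHKS}, Theorem~\ref{thm:cycles} determines the semi-inducibility of every alternating cycle: $i(A_{2m})$ is $2\cdot4^{-m}$ for even $m$ and $4^{-m}$ for odd $m$. One certificate was enough for all odd $m$ because the Perron eigenvector satisfies an equation that does not involve the length of the cycle. It would be interesting to find other infinite families for which a certificate can be written in terms of a limit of flags.

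We have not determined $i(A_{2m},p)$ for even $m$. By (\ref{eq:regular}) the constant graphon is then the worst regular graphon. Our lemmas do give a bound. For $p\le1/2$ we have $|\mu_k|\le1$ and $\sum_k|\mu_k|^2\le1+r$, so $\sum_k|\mu_k|^m\le1+r^{m/2}$ by convexity. That is,
\[ i(A_{2m},p)\le(pq)^m+(p^3q)^{m/2}. \]
When $1/p$ is an integer, a disjoint union of $1/p$ equal cliques gives the lower bound $(pq)^m+p^{2m-1}q$. The two bounds agree when $p=1/2$, and when $m=2$, for which see also \cite{BLMPV}. We conjecture that this construction is optimal for every even $m$ whenever $1/p$ is an integer.

\end{document}
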